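# The exact degree threshold of tensor PCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunisky, Moore and Wein showed that, for odd $p$ and $D\lesssim\sqrt n$, degree-$D$ polynomials cannot recover the spike in order-$p$ tensor PCA when $\lambda\le c_p\,n^{-p/4}D^{-(p-2)/4}$. We find the exact threshold, including its constant, for every $p\ge3$ and every $1\ll D\ll n$. We prove matching upper and lower bounds for both detection and estimation. For $D=o(\sqrt n)$ we also determine the optimal mean squared error at every signal strength. The same formula holds for i.i.d. priors when $D$ is at most a small power of $n$.

## 1. Introduction

Fix $p\ge3$. As in [1], we observe
$$Y=\lambda v^{\otimes p}+W,\qquad W_{i_1\dots i_p}=\frac1{\sqrt{p!}}\sum_{\pi\in S_p}G_{i_{\pi(1)}\dots i_{\pi(p)}}.$$
Here $v$ is uniform on the sphere of radius $\sqrt n$ in $\mathbb R^n$, and $G$ is an independent tensor with i.i.d. standard Gaussian entries. Let $\mathbb P$ be the law of $Y$ and $\mathbb Q$ the law of $W$.

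The estimation target is $x=(v/\sqrt n)^{\otimes\ell}$. We take $\ell=1$ for odd $p$, and $\ell=2$ for even $p$, where the sign of $v$ is not identifiable. With $f$ ranging over polynomials of degree at most $D$, put
$$\mathrm{Adv}_{\le D}=\sup_f\frac{\mathbb E_{\mathbb P}f}{(\mathbb E_{\mathbb Q}f^2)^{1/2}},\qquad \mathrm{MMSE}_{\le D}=\inf_f\mathbb E\|f(Y)-x\|^2 .$$
Call a degree $d\ge1$ *admissible* if $pd+\ell$ is even. For odd $p$ this means that $d$ is odd. Nothing is lost by this restriction, because the symmetry $(v,Y)\mapsto(-v,-Y)$ lets us take the optimal estimator to be odd.

### Previous results

- **Detection.** Kunisky, Wein and Bandeira [2] showed that $\mathrm{Adv}_{\le D}$ passes from bounded to unbounded at $\lambda\asymp n^{-p/4}D^{-(p-2)/4}$, with a gap between the two constants. Theorem 1.6 of [1] proves this for the present model when $D\le\sqrt{n/2p^2}$. As noted in [1], an unbounded advantage does not by itself give a successful test.
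- **Estimation lower bounds.** Theorem 1.7 of [1] gives $\mathrm{MMSE}_{\le D}=1-O(n^{-1/2})$ for odd $p$, $D\le\sqrt{n/2p^2}$ and $\lambda\le c_pn^{-p/4}D^{-(p-2)/4}$, with a small unspecified $c_p$. Fu and Sohn [5] proved hardness at this scale for i.i.d. priors and all $p$, for $D\le n^\delta$ and again with an unspecified constant. Tsirkas, Wang and Zadik [6] treat the Gaussian prior up to factors polynomial in $D$ and $\log n$.
- **Upper bounds.** Li [7] constructed successful polynomials when $\lambda$ is any fixed multiple of $n^{-p/4}$. Kikuchi methods attain the analogous running-time trade-off, for tensor PCA and the related $k$XOR problem, up to logarithmic or constant factors [8, 9, 10].

Sharp low-degree results are known in other models, where the threshold does not move with $D$ [4, 5, 11, 12, 13]. To our knowledge, the constant in the trade-off between $\lambda$ and $D$ has not been determined, nor has the transition been shown to be sharp.

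### New results

Define
$$\boxed{\ \lambda_*(n,D)=\sqrt{p!}\;(pn)^{-p/4}\,(e/D)^{(p-2)/4}.\ }$$

**Theorem 1 (sharp thresholds).** Fix $\varepsilon\in(0,1)$. Let $D\to\infty$ with $D=o(n)$, and write $\lambda_*=\lambda_*(n,D)$.

(a) *Detection.* If $\lambda\le(1-\varepsilon)\lambda_*$, then $\mathrm{Adv}_{\le D}\to1$. If $\lambda\ge(1+\varepsilon)\lambda_*$, there is a polynomial $f$ of degree at most $D$ with $\mathbb E_{\mathbb Q}f^2\to0$ and $\mathbb E_{\mathbb P}(f-1)^2\to0$.

(b) *Estimation.* For admissible $D$,
$$\mathrm{MMSE}_{\le D}\to\begin{cases}1&\text{if }\lambda\le(1-\varepsilon)\,n^{\ell/(4D)}\lambda_*,\\ 0&\text{if }\lambda\ge(1+\varepsilon)\,n^{\ell/(4D)}\lambda_*.\end{cases}$$
Moreover, $\mathrm{MMSE}_{\le D}=1-O_\varepsilon(n^{-\ell/2})$ if $\lambda\le(1-\varepsilon)\lambda_*$.

The two thresholds coincide when $D\gg\log n$. For $p=3$, the critical degree is then $4e/(3\lambda^4n^3)$. When $D\sim c\log n$, estimation needs a signal larger by exactly the factor $e^{\ell/(4c)}$.

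The next theorem describes the whole transition. Take $pd+\ell$ slots, split into a *root group* of $\ell$ slots and $d$ groups of $p$ slots. A pairing of the slots defines a multigraph on the $d+1$ groups. Let $c_d$ be the number of pairings whose multigraph is connected, so $c_d=0$ for inadmissible $d$. Put
$$A=\sum_{d=1}^DA_d,\qquad A_d=\frac{c_d}{d!\,n^{\ell/2}}\left(\frac{\lambda^2n^{p/2}}{p!}\right)^d .$$

**Theorem 2 (exact error).** For any sequences $\lambda>0$ and $1\le D=o(\sqrt n)$,
$$\mathrm{MMSE}_{\le D}=\frac1{1+A}+o(1).$$

Bounded $D$ is allowed. For example, $p=3$ and $D=1$ give $c_1=3$ and $A=\lambda^2n/2$.

**Theorem 3 (universality).** Suppose instead that the entries of $v$ are i.i.d. copies of a fixed variable $\xi$. Assume $\mathbb E\xi=0$, $\mathbb E\xi^2=1$, and $\mathbb E|\xi|^r\le L^rr^{\nu r}$ for all $r\ge1$, where $L$ and $\nu\ge0$ are constants. Then Theorem 2 and the two limits in Theorem 1(b) hold for admissible $D=o(n^{1/(4\nu+3)})$.

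This is the class of priors considered in [5]. The first half of Theorem 1(a) is a short consequence of a formula in [2]; the other assertions are our contribution. All the results concern polynomial degree rather than running time.

### Methods

The lower bound sharpens the cumulant bound of Schramm and Wein [3], using a dual certificate in the spirit of Sohn and Wein [4]. We compare cumulants entrywise with Gaussian moments; positivity of cumulants is also exploited in [6]. This removes the need for the near-orthogonal basis of [1], which breaks down at $D\approx\sqrt n$.

The estimators are Wick-ordered sums of the graph moments of [1]; sums over connected graphs also appear in [15]. At large degrees these sums have diverging variance. We cancel that variance by a Richardson-type extrapolation in the degree.

## 2. Preliminaries

The constants $C$, and those implied by $\lesssim$ and $\asymp$, depend only on $p$ unless stated otherwise. Norms are Frobenius norms.

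Let $\mathcal H$ be the space of symmetric $p$-tensors, and put $u=v/\sqrt n$. Dividing $Y$ by $\sqrt{p!}$, we observe
$$X+Z,\qquad X=\sqrt s\,u^{\otimes p},\qquad s=\lambda^2n^p/p!,$$
where $Z$ is a standard Gaussian vector in $\mathcal H$. Set
$$\alpha=\tfrac p2-1\ge\tfrac12,\qquad \beta=sn^{-p/2},\qquad \gamma_d=\beta p^{p/2}(d/e)^\alpha=\big(\lambda/\lambda_*(n,d)\big)^2 .$$
Write $\gamma=\gamma_D$, so that $\gamma_d=\gamma(d/D)^\alpha$. Note that
$$n/s\asymp\gamma_d^{-1}(d/n)^\alpha,\qquad d^2/s\asymp\gamma_d^{-1}\,d\,(d/n)^{p/2}.\tag{1}$$

Let $\mu_r=(r-1)!!$, with $\mu_0=\mu_1=1$. Stirling's formula gives $\mu_r\asymp(r/e)^{r/2}$. Hence, for integers $k\ge0$ and $|h|\le3$ with $pk+h\ge0$,
$$b(k,h):=\frac{\beta^k\mu_{pk+h}}{k!}\asymp(k+1)^{(h-1)/2}\gamma_k^k,\qquad 0^0=1.\tag{2}$$

When a degree $d$ is under discussion, we write $q=pd+\ell$. For a pairing $M$ of the $q$ slots, let $w(M)\in(\mathbb R^n)^{\otimes q}$ be the indicator that paired slots carry equal indices. For admissible $d$, define
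$$G_d=\sum_Mw(M)=\mathbb E\,g^{\otimes q},\qquad G^c_d=\sum_{M\text{ connected}}w(M),$$
where $g\sim N(0,I_n)$. We have $\|w(M)\|^2=n^{q/2}$ and
$$\langle w(M),G_d\rangle=\mathbb E\|g\|^q=n(n+2)\cdots(n+q-2)\le n^{q/2}e^{q^2/n}.$$
All entries are nonnegative, so
$$c_dn^{q/2}\le\|G_d^c\|^2\le c_dn^{q/2}e^{q^2/n},\qquad \|G_d\|^2\le\mu_qn^{q/2}e^{q^2/n}.\tag{3}$$

**Lemma 4.** For admissible $d$, $c_d\asymp\mu_q$.

*Proof.* Clearly $c_d\le\mu_q$. Also $c_d\ge1$: join the groups in a path starting at the root, and pair the remaining slots arbitrarily. So it suffices to show that $c_d/\mu_q\to1$.

A disconnected pairing pairs the slots of some $k\ge1$ non-root groups among themselves, with $pk$ even. Put $m=q/2-d$. For a given set of $k$ groups, the fraction of such pairings is
$$\binom{q/2}{pk/2}\Big/\binom q{pk}\le\binom{q/2}{pk/2}^{-1}\le\binom dk^{-1}\binom m{\alpha k}^{-1},$$
by two uses of Vandermonde's identity. Here $\alpha k$ is an integer in $[1,m-1]$. The disconnected fraction is therefore at most $\sum_{i=1}^{m-1}\binom mi^{-1}=O(1/m)$. ∎

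For all $d\ge1$, put
$$\tilde A_d=n^{-\ell/2}b(d,\ell)\asymp d^{(\ell-1)/2}\,n^{-\ell/2}\,\gamma^d(d/D)^{\alpha d}.\tag{4}$$
By Lemma 4, $A_d\asymp\tilde A_d$ for admissible $d$.

**Lemma 5.** Suppose $D\le n$ is admissible and $A_D=O(1)$. Then $\sum_{d<D/2}\tilde A_d=o(1)$, and $\tilde A_d=O(e^{-(D-d)/4})$ uniformly for $D/2\le d\le D$.

*Proof.* Each $\tilde A_d$ increases with $\lambda$, and $A_D=O(1)$ when $\gamma=1$. So we may assume $\gamma\ge1$. For $d\ge D/2$, (4) gives
$$\tilde A_d/\tilde A_D\lesssim(d/D)^{\alpha d}\le e^{-\alpha d(D-d)/D}\le e^{-(D-d)/4}.$$
By (4) we also have $\gamma^D=O(n^{\ell/2})$. For $d<D/2$, this gives $\tilde A_d=O(n^{-\ell/4}\sqrt d\,2^{-d/2})$. ∎

## 3. Lower bounds

Let $\kappa(x,X,\dots,X)$ denote the tensor of joint cumulants of one coordinate of $x$ with coordinates of $X$. Put
$$\sigma^2=\mathbb E\|x-\mathbb Ex\|^2,\qquad \mathcal A=\sum_{d=1}^D\frac1{d!}\big\|\kappa(x,\underbrace{X,\dots,X}_{d})\big\|^2 .$$

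**Lemma 6.** For any prior with all moments finite and $\sigma>0$,
$$\mathrm{MMSE}_{\le D}\ge\frac{\sigma^4}{\sigma^2+\mathcal A}.$$

This implies the bound $\sigma^2-\mathcal A$ of [3], and it remains informative when $\mathcal A$ is large.

*Proof.* Choose orthonormal coordinates on $\mathcal H$. For a multi-index $\mathbf a$, let $\kappa_{i,\mathbf a}$ be the joint cumulant of $x_i$ with $\mathbf a_j$ copies of each $X_j$. Sort the moment–cumulant formula by the block containing $x_i$. This gives, for monomials and hence for all polynomials $P$,
$$\mathbb E[x_iP(X)]=\sum_{\mathbf a}\frac{\kappa_{i,\mathbf a}}{\mathbf a!}\,\mathbb E\,\partial^{\mathbf a}P(X).$$
Let $\deg f\le D$, and apply this to $P=f_i(\cdot+Z)$. Gaussian integration by parts gives
$$\mathbb E\,\partial^{\mathbf a}f_i(X+Z)=\mathbb E[H_{\mathbf a}(Z)f_i(X+Z)],$$
where the $H_{\mathbf a}$ are the Hermite polynomials with $\mathbb EH_{\mathbf a}^2=\mathbf a!$. Define the random vector $r$ by
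$$r_i=x_i-\mathbb Ex_i-\sum_{1\le|\mathbf a|\le D}\frac{\kappa_{i,\mathbf a}}{\mathbf a!}H_{\mathbf a}(Z).$$
We have shown that $\mathbb E\langle r,f(X+Z)\rangle=0$. Since $Z$ is independent of $x$, we also have $\mathbb E\langle r,x\rangle=\sigma^2$ and $\mathbb E\|r\|^2=\sigma^2+\mathcal A$. Apply Cauchy–Schwarz to $\sigma^2=\mathbb E\langle r,x-f\rangle$. ∎

Let $K_d=\kappa(v^{\otimes\ell},v^{\otimes p},\dots,v^{\otimes p})\in(\mathbb R^n)^{\otimes q}$. By multilinearity,
$$\mathcal A=\sum_{d=1}^D\frac{\beta^d}{d!\,n^{\ell/2}}\cdot\frac{\|K_d\|^2}{n^{q/2}}.\tag{5}$$
The Leonov–Shiryaev formula for cumulants of products [14] states that
$$(K_d)_{i_1\dots i_q}=\sum_\pi\prod_{B\in\pi}\kappa(v_{i_j}:j\in B),\tag{6}$$
where $\pi$ ranges over the partitions of the slots that connect all $d+1$ groups.

**Lemma 7.** For the spherical prior, $K_d=0$ if $d$ is inadmissible. For admissible $d$,
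$$\|K_d-G_d^c\|\le(e^{q^2/n}-1)\|G_d\|.$$

*Proof.* We have $\mathbb Ee^{\langle t,v\rangle}=\phi(\|t\|^2/2)$, where
$$\phi(y)=\sum_{r\ge0}\frac{y^r}{r!}\prod_{i=0}^{r-1}(1+2i/n)^{-1}.$$
Comparing coefficients gives $\phi'+(2/n)y\phi''=\phi$. So $\psi=\phi'/\phi=\sum_r\psi_ry^r$ satisfies $\psi+(2/n)y(\psi'+\psi^2)=1$. That is,
$$\psi_0=1,\qquad(1+2r/n)\psi_r=-\frac2n\sum_{i+j=r-1}\psi_i\psi_j\quad(r\ge1).$$
Comparison with the Catalan recursion yields $|\psi_r|\le(8/n)^r$. Therefore $\log\phi=\sum_{r\ge1}\tau_ry^r/r!$, with
$$\tau_1=1,\qquad|\tau_r|\le(r-1)!\,(8/n)^{r-1}.$$
The odd cumulant tensors of $v$ vanish, which proves the first claim. The cumulant tensor of order $2r$ is $\tau_r$ times the sum of $w(M)$ over the pairings of $2r$ slots.

Substituting in (6) gives $K_d=\sum_M\chi_Mw(M)$. Here $\chi_M$ is the sum of $\prod_B\tau_{|B|}$ over those partitions of the $q/2$ pairs of $M$ that connect the groups. The partition into single pairs contributes $\mathbf 1\{M\text{ connected}\}$.

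A block $B$ has $(|B|-1)!$ cyclic orders. By the generating function for permutations counted by cycles, the other partitions contribute at most
$$\prod_{i=0}^{q/2-1}(1+8i/n)-1\le e^{q^2/n}-1$$
in absolute value. Hence $|K_d-G_d^c|\le(e^{q^2/n}-1)G_d$ entrywise. ∎

**Lower bound in Theorem 2.** Let $D=o(\sqrt n)$. By (3) and Lemmas 4 and 7, $\|K_d\|^2=(1+o(1))c_dn^{q/2}$ uniformly in $d\le D$. Thus $\mathcal A=(1+o(1))A$. Since $\sigma^2=1$ for $\ell=1$ and $\sigma^2=1-1/n$ for $\ell=2$, Lemma 6 gives the bound.

**Lower bounds in Theorem 1.** Lemma 7 gives $\|K_d\|\le e^{q^2/n}\|G_d\|$, so $\mathcal A\le\sum_{d\le D}e^{3q^2/n}\tilde A_d$. Since $D=o(n)$, for large $n$ we have $e^{3q^2/n}\le(1-\varepsilon)^{-d}$ for all $d\le D$.

If $\gamma\le(1-\varepsilon)^2n^{\ell/(2D)}$, then (4) and dominated convergence give
$$\mathcal A\le\sum_{d=1}^De^{3q^2/n}\tilde A_d\lesssim\sum_{d=1}^D\sqrt d\,(1-\varepsilon)^d(d/D)^{\alpha d}\to0.\tag{7}$$
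If $\gamma\le(1-\varepsilon)^2$, the last bound gains a factor $n^{-\ell/2}$. Lemma 6 now gives both lower bounds in (b).

For (a), we use the formula $\mathrm{Adv}_{\le D}^2=\sum_{d=0}^D\mathbb E\langle X,X'\rangle^d/d!$ of [2], where $X'$ is an independent copy of $X$. Since $0\le\mathbb E\langle u,u'\rangle^r\le\mu_rn^{-r/2}$, (2) gives
$$0\le\mathrm{Adv}_{\le D}^2-1\le\sum_{d=1}^Db(d,0)\lesssim\sum_{d=1}^D(1-\varepsilon)^{2d}(d/D)^{\alpha d}\to0.\qquad∎$$

## 4. Wick polynomials and their variance

In this section and in Section 6 we also allow $\ell=0$ and $x=1$, which will handle detection. Admissibility still means that $pd+\ell$ is even.

Let $F$ be a tensor-valued polynomial on $\mathcal H$. Its *Wick version* is $f=e^{-\Delta/2}[F(\cdot/\sqrt s)]$, where $\Delta$ is the Laplacian. This polynomial has the same degree as $F$, and $\mathbb Ef(y+Z)=F(y/\sqrt s)$.

Fix a unit vector $u$, and expand $f(X+Z)$ in Hermite polynomials of $Z$. The terms of different orders are orthogonal. The term of order $0$ is $F(u^{\otimes p})$. By Gaussian integration by parts, the term of order $k$ has squared $L^2$ norm
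$$\frac{\|\nabla^kF(u^{\otimes p})\|^2}{k!\,s^k}.\tag{8}$$

For admissible $d$, let $F_d(T)$ be the contraction of $G_d/\mu_q$ with a copy of $T$ in each non-root group:
$$F_d(T)=\mu_q^{-1}\,\mathbb E\big[g^{\otimes\ell}\langle T,g^{\otimes p}\rangle^d\big].$$
Let $f_d$ be its Wick version. All our polynomials are equivariant under rotations, so we may take $u=e_1$. Write $g=g_1e_1+g'$ with $g'\perp e_1$. For $k\le d$,
$$\nabla^kF_d(e_1^{\otimes p})=\frac{d!}{(d-k)!\,\mu_q}\,\mathbb E\big[g_1^{p(d-k)}g^{\otimes(pk+\ell)}\big]=\sum_{0\le2j\le pk+\ell}R_{k,j}(d)\,S_{k,j}.\tag{9}$$
Here $S_{k,j}$ is the part of $\mathbb E(e_1+g')^{\otimes(pk+\ell)}$ supported on entries with exactly $2j$ indices different from $1$. Its coefficient is $\frac{d!}{(d-k)!}\,\mu_{q-2j}/\mu_q$, which is the value at $z=d$ of
$$R_{k,j}(z)=\frac{z(z-1)\cdots(z-k+1)}{\prod_{i=1}^j(pz+\ell+1-2i)}.$$

For fixed $k$, the tensors $S_{k,j}$ are orthogonal and do not depend on $d$. Their squared norms are
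$$B_{k,j}=\binom{pk+\ell}{2j}\mu_{2j}\,n_j,\qquad n_j=\prod_{i=0}^{j-1}(n-1+2i).$$
So the order-$k$ term of $f_d$ has squared norm $\sum_jV_{k,j}(d)$, where
$$V_{k,j}(d)=\frac{R_{k,j}(d)^2B_{k,j}}{k!\,s^k}.$$

We use two elementary bounds:
$$B_{k,j}\le C^k(kn)^j\qquad(1\le k\le n),\tag{10}$$
$$|R_{k,j}(z)|\le2^k|z|^{k-j}\qquad(z\in\mathbb C,\ |z|\ge2k+2).\tag{11}$$
The first follows from $2j\le(p+2)k$. For the second, each numerator factor has modulus at most $2|z|$. Since $|\ell+1-2i|\le p(k+1)$, each denominator factor has modulus at least $p|z|/2\ge|z|$.

**Lemma 8 (low orders).** For each $C_0\ge1$ there are $C$ and $\theta_0\in(0,1/4]$, depending only on $p$ and $C_0$, with the following property. If $d\le n$, $\gamma_d\ge1$ and $h\in\{0,\ell\}$, then
$$\sum_{1\le k\le\theta_0d}\ \sum_{2j\le pk+h}C_0^k\,\frac{d^{2(k-j)}B_{k,j}}{k!\,s^k}\le n^{h/2}\Big(e^{Cd^2/s}-1+\frac C{\gamma_d\sqrt d}\Big).$$

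*Proof.* Put $y=kn/d^2\le n$. By (10), each summand is at most $(Cd^2/s)^ky^j/k!$. Also
$$y^j\le n^{h/2}(1+y^{pk/2}),\qquad\frac{d^2}{ks}\,y^{p/2}=\frac{k^\alpha}{\beta d^{2\alpha}}\asymp\gamma_d^{-1}(k/d)^\alpha .$$
Use $k!\ge(k/e)^k$, and absorb the number of values of $j$ into $C^k$. The inner sum is then at most
$$n^{h/2}\left[\frac{(Cd^2/s)^k}{k!}+\gamma_d^{-1}\Big(C\sqrt{k/d}\Big)^k\right].$$
Choose $\theta_0$ with $C\sqrt{\theta_0}\le1/2$. Then $(C\sqrt{k/d})^k\le C\sqrt{k/d}\;2^{1-k}$. Sum over $k$. ∎

**Lemma 9 (high orders).** Fix $\theta\in(0,1)$. Let $d=o(n)$ be admissible, with $\gamma_d\ge1$. For large $n$,
$$\sum_{\theta d<k<d}\ \sum_{2j\le pk}V_{k,j}(d)\le C_\theta\,e^{q^2/n}\,\frac1{\gamma_d\sqrt d},\tag{12}$$
$$\sum_{\theta d<k\le d}\ \sum_{2j\le pk+\ell}V_{k,j}(d)\le C_\theta\,e^{q^2/n}\,n^{\ell/2}\sqrt d\;\gamma_d^{-\theta d}.\tag{13}$$

*Proof.* Fix $h\in\{0,\ell\}$ and $\theta d<k\le d$. Put
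$$t=d-k,\qquad J=\lfloor(pk+h)/2\rfloor,\qquad m=pk+\ell-2J.$$
Then $\ell-h\le m\le3$ and $q-2J=pt+m$. From the definitions,
$$V_{k,J}=\binom{pk+\ell}m\,\frac{n_J}{n^{pk/2}}\cdot\frac{b(t,m)^2\,b(k,\ell-m)}{b(d,\ell)^2}.$$
We have $n_J\le n^Je^{q^2/n}$ and
$$\frac{\gamma_t^{2t}\gamma_k^k}{\gamma_d^{2d}}=\gamma_d^{-k}(t/d)^{2\alpha t}(k/d)^{\alpha k}\le\gamma_d^{-k}(t/d)^t.$$
Using (2) and $\theta d<k\le d$, we obtain
$$V_{k,J}\le C_\theta\,e^{q^2/n}(n/d)^{(\ell-m)/2}\sqrt d\,(t+1)^{m-1}\gamma_d^{-k}(t/d)^t.$$

Next we compare smaller values of $j$ with $J$. Put $\delta=\sqrt{q/(n-1)}=o(1)$. For $1\le j\le J$ and $m'=pk+\ell-2j$,
$$\frac{V_{k,j-1}}{V_{k,j}}=\frac{2j}{n-3+2j}\cdot\frac{(pt+m'+1)^2}{(m'+1)(m'+2)}\le\delta^2\Big(1+\frac{pt}{m'+1}\Big)\Big(1+\frac{pt}{m'+2}\Big).$$
Hence $V_{k,J-i}\le\delta^{2i}\binom{pt+2i}{2i}V_{k,J}$. The binomial series gives $\sum_{j\le J}V_{k,j}\le(1-\delta)^{-pt-1}V_{k,J}$. Altogether,
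$$\sum_{2j\le pk+h}V_{k,j}\le C_\theta\,e^{q^2/n}n^{h/2}\sqrt d\,\gamma_d^{-k}\cdot(t+1)^2\Big(\frac t{(1-\delta)^pd}\Big)^t .$$

Since $t\le(1-\theta)d$, for large $n$ the base of the last power is at most $\min(2t/d,\,1-\theta/2)$. So the expression after the dot has sum $O_\theta(1/d)$ over $t\ge1$, and equals $1$ at $t=0$. Taking $h=0$ gives (12), and taking $h=\ell$ gives (13). ∎

## 5. The upper bound in Theorem 2

Here $\ell\in\{1,2\}$ as in the introduction. Let $F_d^c(T)$ be the contraction of $G_d^c/c_d$ with $T$ in each non-root group, and let $f_d^c$ be its Wick version.

**Lemma 10.** Suppose $d=o(\sqrt n)$ and $A_d\to a\in(0,\infty)$. Then
$$f_d^c(X+Z)=x+\zeta_d+o_{L^2}(1),$$
where $\zeta_d$ is the Hermite term of order $d$, and $\mathbb E\|\zeta_d\|^2\to1/a$.

*Proof.* In a connected pairing, every root slot is paired with a non-root slot. So the term of order $0$ is $F_d^c(u^{\otimes p})=x$.

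The tensor $G_d^c$ is symmetric within each group and under permutations of the non-root groups. Therefore $\nabla^kF_d^c(T)$ is $\frac{d!}{(d-k)!\,c_d}$ times the contraction of $G_d^c$ with $d-k$ copies of $T$. For $k=d$, (3) and (8) give
$$\mathbb E\|\zeta_d\|^2=\frac{d!\,\|G_d^c\|^2}{c_d^2s^d}=\frac{1+o(1)}{A_d}.$$

Now let $1\le k<d$. Entrywise,
$$0\le\nabla^kF_d^c(e_1^{\otimes p})\le\frac{\mu_q}{c_d}\nabla^kF_d(e_1^{\otimes p}).$$
A connected pairing must join one of the $d-k$ contracted groups to an uncontracted slot. So every nonzero entry of $\nabla^kF_d^c(e_1^{\otimes p})$ has an index equal to $1$. Only the parts of (9) with $2j<pk+\ell$ are therefore needed. This forces $2j\le pk$, because either $\ell=1$, or $\ell=2$ and $p$ is even.

By Lemma 4, the terms of orders $1,\dots,d-1$ have total squared norm at most
$$C\sum_{1\le k<d}\ \sum_{2j\le pk}V_{k,j}(d).$$
By (4), $\gamma_d^d\to\infty$. Hence $\gamma_d\ge1$ eventually, and $\gamma_d\sqrt d\to\infty$. By (1), $d^2/s\to0$. Bound the terms with $k\le\theta_0d$ by (11) and Lemma 8, with $C_0=4$ and $h=0$. Bound the other terms by (12). The total tends to $0$. ∎

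**Proof of the upper bound.** Decreasing $D$ by one if necessary, we may assume that $D$ is admissible; this leaves $A$ unchanged. It suffices to work along subsequences on which $A\to A_\infty\in[0,\infty]$.

Suppose first that $A_\infty<\infty$. Set $A_d=0$ for $d\le0$, and pass to a further subsequence on which $A_{D-i}\to a_i$ for every $i\ge0$. Lemma 5 and dominated convergence give $\sum_ia_i=A_\infty$.

Let $I$ be any finite set of indices with $a_i>0$, and put $a=\sum_{i\in I}a_i$. Define
$$f=\frac1{1+a}\sum_{i\in I}a_if^c_{D-i}.$$
By Lemma 10 and the orthogonality of different Hermite orders,
$$\mathbb E\|f-x\|^2\to\frac1{(1+a)^2}+\frac{\sum_{i\in I}a_i}{(1+a)^2}=\frac1{1+a}.$$
We can take $a$ arbitrarily close to $A_\infty$, which settles this case.

Now suppose $A_\infty=\infty$. The quantity $\mathrm{MMSE}_{\le D}$ is nonincreasing in $\lambda$. Indeed, for $0<t<1$ and an independent copy $W'$ of $W$, the tensor $tY+\sqrt{1-t^2}\,W'$ is an observation at strength $t\lambda$. Averaging an estimator over $W'$ increases neither its degree nor its error. So we may lower $\lambda$ until $A$ equals an arbitrarily large constant and apply the first case. This completes the proof of Theorem 2. ∎

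## 6. The upper bounds in Theorem 1

Near the threshold, the order-one term of $f_D$ has squared norm at least $D^2/s$. By (1), this diverges when $D\gg n^{p/(p+2)}$. We therefore combine many degrees. By (9), a combination $\sum_i\omega_iF_{d_i}$ replaces $R_{k,j}(d)$ by
$$\Lambda(R_{k,j}),\qquad\text{where }\Lambda(R)=\sum_i\omega_iR(d_i).$$
We choose $\Lambda$ to extract the constant term of a Laurent polynomial.

**Lemma 11.** Let $1\le N\le D/8$, and put $d_i=D-2i$ for $0\le i\le2N$. There are real weights $\omega_i$ such that $\Lambda(1)=1$ and
$$\sum_i|\omega_i|\le(eD/N)^{2N},\qquad|\Lambda(z^m)|\le2^{8|m|-N}D^m\quad(m\in\mathbb Z\setminus\{0\}).$$

*Proof.* Put $y_i=d_i/D\in[1/2,1]$, and let $L_i$ be the Lagrange basis polynomials for these nodes. Let $\omega_i$ be $y_i^N$ times the coefficient of $z^N$ in $L_i$. Interpolation reproduces $z^{N+m}$ for $|m|\le N$, so
$$\Lambda_m:=\sum_i\omega_iy_i^m=\mathbf 1\{m=0\}\qquad(|m|\le N).\tag{14}$$
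The numerator of $L_i$ has coefficients of modulus at most $2^{2N}$. Its denominator has modulus $(2/D)^{2N}i!\,(2N-i)!$. Therefore
$$\sum_i|\omega_i|\le(2D)^{2N}/(2N)!\le(eD/N)^{2N}.$$

Now put
$$Q(z)=\prod_i(1-y_iz),\qquad\Phi(z)=\sum_i\frac{\omega_iy_i^{-N}}{1-y_iz}=\sum_{r\ge0}\Lambda_{r-N}z^r .$$
By (14), $\Phi=z^N+O(z^{2N+1})$. The product $Q\Phi$ is a polynomial of degree at most $2N$, so it is a truncation of $z^NQ$. On $|z|=1/2$ we thus have $|Q\Phi|\le2^{2N+1}$ and $|Q|\ge2^{-2N-1}$. Cauchy's estimate gives
$$|\Lambda_m|\le4^{2N+1}2^{m+N}\le2^{6m}\qquad(m>N).$$
The nodes $1/(2y_i)\in[1/2,1]$ satisfy (14) with the same weights. The same argument therefore gives $|\Lambda_{-m}|\le2^{7m}$ for $m>N$. Since $\Lambda(z^m)=\Lambda_mD^m$, these bounds and (14) prove the lemma. ∎

**Proposition 12.** Let $\ell\in\{0,1,2\}$. Let $D\to\infty$ be admissible, with $D=o(n)$ and $\ell\log n=o(D)$. If $\gamma\ge1+\varepsilon$, there is a polynomial $f$ of degree at most $D$ with
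$$\mathbb E\|f(X+Z)-x\|^2\to0,\qquad\mathbb E\|f(Z)\|^2\to0.$$

*Proof.* Take $f=\sum_i\omega_if_{d_i}$, with the weights of Lemma 11 and $N=\lfloor\eta D\rfloor$. All the $d_i$ are admissible. We split the Hermite expansion of $f(X+Z)$ at order $\theta D$. The constant $\theta\le2^{-11}$ will depend only on $p$. The constant $\eta\le1/8$ will be chosen afterwards.

*Orders $k\le\theta D$.* By (11) and Cauchy's estimate, on $|z|>2k+2$ we have
$$R_{k,j}(z)=\sum_{i\ge0}r_iz^{k-j-i},\qquad|r_i|\le2^k(2k+2)^i.$$
For large $D$, we have $2^8(2k+2)\le D/2$. So we may apply $\Lambda$ term by term.

A constant term occurs only if $j\le k$, and it is $r_{k-j}$. By Lemma 11, the other terms contribute at most
$$2^{-N}\,2^{k+8|k-j|}D^{k-j}\sum_{i\ge0}\Big(\frac{2^8(2k+2)}D\Big)^i .$$
Since $|k-j|\le pk+1$, there is $C_1=C_1(p)\ge1$ with
$$|\Lambda(R_{k,j})|\le\mathbf 1\{j\le k\}\,2^k(2k+2)^{k-j}+2^{-N}C_1^{k+1}D^{k-j}.\tag{15}$$
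Fix $\theta=\min(2^{-11},\theta_0)$, where $\theta_0$ comes from Lemma 8 with $C_0=C_1^4$.

At order $0$, the part with $j=0$ is exactly $x$, because $\Lambda(1)=1$. A part with $j=1$ occurs only for $\ell=2$. Its squared norm is $O(4^{-N}n)=o(1)$.

The orders $1\le k\le\theta D$ have total squared norm
$$\sum_{1\le k\le\theta D}\sum_j\frac{\Lambda(R_{k,j})^2B_{k,j}}{k!\,s^k}.$$
Up to a factor $2$, we may treat the two terms of (15) separately. By (10), $k\le n$ and (1), the first contributes at most
$$\sum_{1\le k\le\theta D}\frac{C^k}{k!\,s^k}\sum_{j\le k}k^{2k}(n/k)^j\le\sum_{k\ge1}(C'n/s)^k\to0.$$
By Lemma 8 with $h=\ell$, the second contributes at most
$$4^{-N}n^{\ell/2}\big(e^{CD^2/s}+C\big)=4^{-N}e^{o(D)}\to0.$$
Here we used $D^2/s=o(D)$, from (1). These conclusions hold for every fixed $\eta\in(0,1/8]$.

*Orders $k>\theta D$.* Choose $\eta$ so small that
$$(1+\varepsilon)(1-4\eta)^\alpha\ge1+\varepsilon/2,\qquad2\eta\log(e/\eta)<\tfrac\theta4\log(1+\varepsilon/2).$$
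Then $\gamma_{d_i}\ge1+\varepsilon/2$ and $D/2\le d_i\le D$ for all $i$. Apply (13) to each $f_{d_i}$ and use the triangle inequality. These orders have total $L^2$ norm at most
$$(eD/N)^{2N}\,e^{o(D)}\,(1+\varepsilon/2)^{-\theta D/4}\to0.\tag{16}$$
This proves the first claim.

Finally, $F_d$ is homogeneous of degree $d$. So $f_d(Z)$ equals the order-$d$ term of $f_d(X+Z)$. Hence (16) also bounds the $L^2$ norm of $f(Z)$. ∎

**Completion of Theorem 1.** For (a), apply Proposition 12 with $\ell=0$. If $pD$ is odd, first replace $D$ by $D-1$, which changes $\gamma$ by a factor $1+o(1)$.

For (b), suppose $\gamma\ge(1+\varepsilon)^2n^{\ell/(2D)}$. Along those $n$ with $D>n^{1/3}$, apply Proposition 12. Along those $n$ with $D\le n^{1/3}$, apply Theorem 2, noting that by (4)
$$A\ge A_D\gtrsim n^{-\ell/2}\gamma^D\ge(1+\varepsilon)^{2D}\to\infty.\tag{17}$$
∎

These constructions work for every fixed $v$ with $\|v\|^2=n$. In particular, the upper bounds of Theorem 1 hold for the Rademacher prior in the full range $1\ll D\ll n$.

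## 7. Proof of Theorem 3

Constants may now depend on the prior. By monotonicity in $\lambda$, as in Section 5, it suffices to prove the formula of Theorem 2 when $A$ has a finite limit. The limits in Theorem 1(b) then follow from the bound on $\sum_d\tilde A_d$ in (7) and from (17).

**Lower bound.** Let $\kappa_r$ be the cumulants of $\xi$. Put $\bar m_r=\sum_\pi\prod_{B\in\pi}|\kappa_{|B|}|$, where $\pi$ ranges over the partitions of an $r$-set. Then $\bar m_1=0$ and $\bar m_2=1$.

Both $\sum_\pi|\pi|!$ and $\sum_\pi\prod_B|B|!$ are at most $2^rr!$, since the objects they count can be obtained by cutting an ordering of the $r$-set into intervals. The formula for cumulants in terms of moments and Hölder's inequality then give
$$|\kappa_r|\le2^rr!\,\mathbb E|\xi|^r,\qquad\bar m_r\le4^rr!\,\mathbb E|\xi|^r.$$

Consider an entry of $K_d$, and let $\pi$ be the partition of the slots according to equal indices. By (6) and independence, the entry has modulus at most $\prod_{B\in\pi}\bar m_{|B|}$. In particular, it vanishes if $\pi$ has a singleton. If $\pi$ is a pairing, the entry equals $\mathbf 1\{\pi\text{ connected}\}$. Pairings therefore contribute at most $c_dn^{q/2}$ to $\|K_d\|^2$.

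Each remaining $\pi$ has $a\ge1$ blocks of sizes $r_1,\dots,r_a\ge3$, with total size $r$, and $(q-r)/2$ pairs. It accounts for at most $n^{a+(q-r)/2}$ entries. These partitions are counted by summing, over $a$ and ordered tuples $(r_i)$, the quantity
$$\frac{q!\,\mu_{q-r}}{(q-r)!\,a!\prod_ir_i!}=\frac{\mu_q}{a!\prod_ir_i!}\cdot\frac{q!!}{(q-r)!!}\le\frac{\mu_q\,q^{r/2}}{a!\prod_ir_i!}.$$
For odd $q$, the last step uses $q!!\le\sqrt q\,(q-1)!!$. Thus
$$\frac{\|K_d\|^2}{n^{q/2}}\le c_d+\mu_q(e^\Sigma-1),$$
where
$$\Sigma=n\sum_{r=3}^q\frac{\bar m_r^2}{r!}\Big(\frac qn\Big)^{r/2}\le n\sum_{r=3}^q\Big(Cr^{2\nu+1}\sqrt{q/n}\Big)^r .$$
Since $q^{4\nu+3}=o(n)$, consecutive terms of the last sum have ratio $o(1)$. Hence $\Sigma=O(\sqrt{q^3/n})=o(1)$, uniformly in $d\le D$.

By (5) and Lemma 5,
$$\mathcal A\le A+o(1)\sum_{d\le D}\tilde A_d=A+o(1).$$
Also $\sigma^2\to1$. Lemma 6 gives the lower bound.

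**Upper bound.** Write $v/\sqrt n=\sqrt\rho\,u$ with $\|u\|=1$, so that $\rho=n^{-1}\sum_iv_i^2$. For integers $1\le r\le2pD$, expand $\rho^r$ according to equal indices. Together with Jensen's inequality, this gives
$$1\le\mathbb E\rho^r\le\exp\Big(\sum_{i=2}^r\binom ri n^{1-i}\,\mathbb E\xi^{2i}\Big)\le\exp\Big(n\sum_{i=2}^r\big(Cr\,i^{2\nu}/n\big)^i\Big)=1+o(1).$$
The last step holds because consecutive terms have ratio $o(1)$ and $r^2/n=o(1)$. Consequently, uniformly for $r\le pD$,
$$\mathbb E(\rho^{r/2}-1)^2\le\mathbb E(\rho^r-1)^2=o(1).$$

By homogeneity, replacing $u$ by $\sqrt\rho\,u$ multiplies the order-$k$ term of $f_d^c$ by $\rho^{p(d-k)/2}$. The top term is unchanged, and the intermediate terms remain $o_{L^2}(1)$. The order-zero term $\rho^{pd/2}u^{\otimes\ell}$ and the target $x=\rho^{\ell/2}u^{\otimes\ell}$ both equal $u^{\otimes\ell}+o_{L^2}(1)$. So Lemma 10 holds for this prior, and the rest of Section 5 applies unchanged. ∎
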